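\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\nn}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sft}{\mathfrak s}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Lipschitz equivalence of dust-like sets]{A criterion and an algorithm for the Lipschitz equivalence of dust-like self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falconer and Marsh asked how the contraction ratios determine the Lipschitz class of a dust-like self-similar set. We give a necessary and sufficient condition for ratios of any multiplicative rank, and prove that it is decidable, provided that one of the two sets satisfies a divisibility condition (R). Condition (R) is automatic in rank at most two, and holds for generic multiplicities of any given ratios. Besides a ring invariant, the criterion involves a new obstruction at each extreme ray of the cone of ratios, expressed by total orders on a module.
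\end{abstract}

\maketitle

\section{\bf Introduction}

Two metric spaces are \emph{Lipschitz equivalent}, written $X\simeq Y$, when some bijection between them changes all distances by a bounded factor. Hausdorff dimension is an invariant, but it does not classify even the \emph{dust-like} self-similar sets, those whose first-level pieces are disjoint. The Lipschitz class of such a set depends only on its contraction ratios. After the work of Cooper and Pignataro \cite{CP}, Falconer and Marsh \cite{FM} found algebraic necessary conditions and raised the problem of determining this dependence.

Many totally disconnected self-similar sets have since been shown to be equivalent to dust-like ones, beginning with \cite{RRX}; Luo and Lau \cite{LL} did this systematically by rearranging augmented trees. Less is known about comparing the dust-like models themselves. Rao, Ruan and Wang \cite{RRW} settled the cases of two branches and of multiplicatively independent ratios, and Rao and Zhang \cite{RZ} the case of coplanar ratios. Xi and Xiong \cite{XX13,XX21} solved the commensurable case, that is, rank one. Xi \cite{Xi} characterized equivalence by the existence of a common graph-directed structure, which gives no way of ruling it out. Lipschitz surjections are studied in \cite{RX,Ga}. To our knowledge, no published criterion covers even rank two.

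Let $K$ and $K'$ be dust-like, with ratios $p_1,\dots,p_m$ and $q_1,\dots,q_n$, where $m,n\ge2$. The ratios generate a group $\Gamma\cong\Z^d$. We regard $P=\sum p_i$ and $Q=\sum q_j$ as elements of the group ring $\Z[\Gamma]$, that is, as Laurent polynomials. The $p_i$ span a cone $C$ in $\Gamma\otimes\R$. Condition (R) (Definition \ref{regular}) is a divisibility property of $1-P$ on the faces of $C$ of dimension at least two. Nothing is required on the extreme rays. It holds in each of the following cases:
\begin{itemize}
\item[(a)] the $p_i$ generate a group of rank at most two;
\item[(b)] $1-P$ is irreducible over that group (by Hilbert's irreducibility theorem, this is true for a density one set of multiplicities of any given ratios);
\item[(c)] on every face of dimension at least two, the distinct ratios are multiplicatively independent or generate the whole lattice of the face.
\end{itemize}

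\begin{theorem}\label{main1}
Suppose $K$ satisfies {\rm(R)}, and let $K'$ be any dust-like self-similar set. Then $K\simeq K'$ if and only if conditions {\rm(A), (B), (B$'$)} of Definition \ref{conditions} hold. These conditions are necessary without {\rm(R)}.
\end{theorem}

Condition (A) says that $P=1$ and $Q=1$ define the same positive hypersurface, that the two lists of ratios generate the same ring of functions on it, and that they generate the same monoid up to units at each extreme ray. It is sufficient in case (b), but not in general. Conditions (B) and (B$'$) concern the other factors of $1-P$ and $1-Q$. They require that $Q-1$ and $P-1$ can be compensated in every total order centered at an extreme ray.

\begin{theorem}\label{main2}
There is an algorithm which, given the exponent vectors of the ratios of two dust-like self-similar sets, one of which satisfies {\rm(R)}, decides whether the sets are Lipschitz equivalent.
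\end{theorem}

For algebraic ratios the exponent vectors can be computed \cite{Ma}. Thus the problem of Falconer and Marsh is solved completely in rank two, and for generic sets of every rank. We do not solve it when both sets violate (R); see Section 6.

The necessity extends the maximum principle of \cite{CP,FM,XR,RRW} from real measures to ordered modules. For the sufficiency we match pieces of $K$ and $K'$ scale by scale, in the spirit of the rearrangements of \cite{DH,LL}. Each matching leaves an error that no measure detects, and the difficulty is to keep the accumulated error in a finite set. We treat this as a bounding game in the sense of Jurdzi\'nski, Lazi\'c and Schmitz \cite{JLS}, whose obstructions are total orders.

Section 2 sets up the rings and the orders. Section 3 states the criterion, proves its necessity and derives the algorithm. The sufficiency is proved in Section 4. Section 5 contains examples, and Section 6 some open questions.

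\section{\bf Preliminaries}

Every object defined for $K$ has a counterpart for $K'$, marked with a prime. We call the $p_i$ \emph{letters} and the elements of $\Gamma$ \emph{monomials}. Monomials are multiplied and compared as real numbers, but their sums are formal. A word $w$ has a weight $p_w$ and a cylinder $K_w$. The distance of two points is comparable to the weight of the smallest cylinder containing both. A \emph{cut} is a finite set of nonempty words whose cylinders partition $K$. Let $S$ be the monoid generated by the letters, let $p_*=\min p_i$, and put
$$
D=\Z[\Gamma]/(1-P),\qquad B=\text{the image of }\Z[S]\text{ in }D .
$$
Let $D^+$ consist of the sums of monomials, $D_t^+$ of the sums of monomials larger than $tp_*$, and let $B^+=B\cap D^+$.

Given a combination of monomials larger than $tp_*$, replace repeatedly each $\gamma>t$ by $\gamma P$. The result, supported in $(tp_*,t]$, is its \emph{normal form at level $t$}. It is unique, since the smallest monomial of a nonzero multiple of $1-P$ is at most $p_*$ times the largest. Passing to normal forms at a small level gives the following facts.
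\begin{itemize}
\item[(D1)] $D$ is torsion-free and $D_t^+$ is a free commutative monoid. Hence any two decompositions of an element of $D^+$ have a common refinement.
\item[(D2)] A clopen set $U=\bigsqcup K_w$ has a class $[U]=\sum p_w\in D^+$, and every decomposition of $[U]$ in $D^+$ comes from a clopen partition of $U$.
\item[(D3)] If $\Delta_1,\Delta_2\subset\Gamma$ are stable under $S$, their spans in $D$ intersect in the span of $\Delta_1\cap\Delta_2$. A monomial $\gamma$ in the span of $\Delta_1$ satisfies $\gamma p_w\in\Delta_1$ for all long words $w$. The elements of $B^+$ are sums of monomials from $S$.
\item[(D4)] If $a=\sum\gamma_l\in D^+$, then $I_a=\sum\gamma_lB$ is the group generated by the summands of $a$ in $D^+$.
\end{itemize}

Let
$$
V=\{\chi\in{\rm Hom}(\Gamma,\R_{>0}):\ \chi(P)=1\}.
$$
An element $a\in D$ defines a function $\bar a$ on $V$. Put
$$
R=\{\bar b:b\in B\},\qquad \nn=\{b\in B:\bar b=0\}.
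$$

Faces of $C$ are always nonzero. For a face $H$, let $P_H$ be the sum of the letters in $H$, let $\Gamma_H$ be the group they generate, and let $\mm_H\subset B$ be the ideal generated by the other letters. Let $X$ be the compact set of ring homomorphisms $x:B\to\R$ with all $x(p_i)\ge0$. The letters on which $x$ is positive are those of a face $H$. Let $\ell$ be any linear functional that is nonnegative on $C$ and vanishes there exactly on $H$, and let $\chi$ be a positive character that agrees with $x$ on the letters of $H$. For suitable $s_r\to0$,
\begin{equation}\label{limit}
\chi_r(\gamma)=\chi(\gamma)e^{-r\ell(\gamma)}\gamma^{s_r}\ \text{ lies in }V,\quad\text{and}\quad \chi_r\to x\ \text{ on }B .
\end{equation}
In particular $\nn$ vanishes on $X$. The next lemma is a standard form of P\'olya's theorem (cf.\ \cite{Ha}).

\begin{Lem}\label{polya}
If $b\in B$ is positive on $X$, then $b\in B^+$. Consequently $a+\nn I_a\subset D^+$ for all $a\in D^+$.
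\end{Lem}

\begin{proof}
Lift $b$ to a polynomial $f$ in $m$ variables, and let $g_1,\dots,g_r$ generate the relations of $B$. For large $M$, the polynomial $f+M\sum g_l^2$ is positive on the standard simplex. By P\'olya's theorem \cite[\S2.24]{HLP}, such a polynomial has nonnegative coefficients modulo the relation that the variables sum to $1$. For the last assertion write $a+\sum\gamma_lh_l=\sum\gamma_l(1+h_l)$.
\end{proof}

The positive zeros of $1-P_H$ are simple, and they form a connected analytic hypersurface, since each curve $s\mapsto(\gamma\mapsto\chi(\gamma)\gamma^s)$ meets them once and transversally. Hence the elements of $\Q[\Gamma_H]$ that vanish on them are the multiples of one irreducible factor $\pi_H$ of $1-P_H$. Write $1-P_H=\pi_HA_H$, both factors having constant term $1$ and support in $H$, and put $\pi=\pi_C$, $A=A_C$. For $f$ supported in $C$, let $f|_H$ be the sum of its terms in $H$. Then $1-P_H=\pi|_H\,A|_H$, and $\pi|_H$ vanishes at the positive zeros of $1-P_H$ by (\ref{limit}).

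\begin{Def}\label{regular}
A face $H$ is \emph{regular} if $\pi_H$ divides $\pi|_H$ in $\Q[\Gamma_C]$. The set $K$ satisfies \emph{condition (R)} if all faces of dimension at least two are regular.
\end{Def}

The face $H$ is regular if $\Gamma_H=\Gamma_C\cap{\rm span}\,H$, for then $\pi|_H\in\Q[\Gamma_H]$. It is also regular if $1-P$ or $1-P_H$ is irreducible in $\Q[\Gamma_C]$, for then $\pi|_H=1-P_H$. If $\dim H\ge2$ and the distinct letters of $H$ are independent, then $1-P_H$ is irreducible, as $1-\sum m_ix_i^N$ is by Eisenstein's criterion. This verifies the cases (a)--(c) of Section 1.

An \emph{$H$-polynomial} will mean a nonzero polynomial in the letters of $H$ with nonnegative integer coefficients.

\begin{Lem}\label{faces}
{\rm(i)} For each face $H$ there is an $H$-polynomial $\mu_H$, divisible by $A_H$, with $\mu_H\nn\subset\mm_H$.

{\rm(ii)} If $H$ is regular and a prime ideal $\pp\supset\mm_H$ of $B$ contains no $H$-polynomial, then $\nn_\pp=0$.
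\end{Lem}

\begin{proof}
(i) We use the following theorem \cite{Ha,ET}: if no face polynomial of a Laurent polynomial, itself included, has a zero with positive coordinates, then it divides a nonzero Laurent polynomial with nonnegative coefficients. A face polynomial of $1-P$ either has coefficients of one sign or equals some $1-P_G$. The positive zeros of $1-P_G$ are simple and are zeros of $\pi|_G$. So the theorem applies to $A$, and likewise to $A_H$. The multiple can be taken rational, hence an $H$-polynomial $\mu_H$.

If $h\in\Z[S]$ represents an element of $\nn$, then $\pi_H$ divides $h|_H$, so $1-P_H$ divides $\mu_Hh|_H$. After multiplying $\mu_H$ by an integer and a monomial, the quotients lie in $\Z[S]$ for a finite set of generators of $\nn$. Since $1-P_H$ and $h-h|_H$ lie in $\mm_H$, (i) follows.

(ii) The ring $\tilde B=\Q[C\cap\Gamma_C]$ is finite over $\Q[S]$, and $\pp$ determines a prime of $\Q[S]$. Suppose this prime contains $A\tilde B\cap\Q[S]$. Then a prime $\tilde\pp\ni A$ of $\tilde B$ lies over it. This prime contains all monomials outside $H$, hence contains $A|_H$. By regularity $A|_H$ divides $A_H$. So $\pp$ contains a monomial multiple of $\mu_H$ that is an $H$-polynomial, which is excluded. Thus some multiple of $A$ lies in $B\setminus\pp$, and it annihilates $\nn$.
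\end{proof}

For each extreme ray $\rho$ of $C$, fix a monomial $z_\rho\in S\setminus\{1\}$ on $\rho$, and an integral functional $\ell_\rho\ge0$ on $C$ that vanishes there exactly on $\rho$. Let $x_\rho\in X$ be the unique point whose face is $\rho$. Let $B_\rho,R_\rho,\nn_\rho$ be obtained by inverting $z_\rho$. By (D3), the monomials in $B_\rho\subset D$ are those of $\Gamma_\rho S$. Each letter has a power that is a product of the $z_\rho$. Expanding $1=P^L$ for large $L$, we therefore get, for every $N$,
\begin{equation}\label{unity}
1=\sum\nolimits_\rho z_\rho^N\psi_\rho,\qquad\psi_\rho\in B^+,
\end{equation}
where $\psi_\rho$ has a monomial on $\rho$ as a summand. In particular $B=\bigcap B_\rho$. An element of $D$ has \emph{depth at least $k$} at $\rho$ if it is a combination of monomials with $\ell_\rho\ge k$.

A \emph{total cone} in an abelian group is a submonoid that contains $h$ or $-h$ for each $h$. Total cones form a compact space in the product topology (cf.\ \cite{Si}).

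\begin{Def}
An \emph{order} on a $B$-module is a translation invariant total preorder $\le$ such that $h\ge0$ implies $p_ih\ge0$ for all $i$. Its \emph{kernel} is $\kk=\{h:0\le h\le0\}$. An order on $\nn$ is \emph{centered at} the extreme ray $\rho$ if $z_\rho$ acts injectively and $\mm_\rho$ acts nilpotently on $\nn/\kk$.
\end{Def}

We write $h\sim h'$ for $h-h'\in\kk$. As $0\le p_ih\le h$ for $h\ge0$, every convex subgroup is a submodule.

\begin{Lem}\label{orders}
{\rm(i)} If $\CC$ is a total cone in a $B$-module, then $\sum p_i\CC$ is the set $\{h\le0\}$ of an order, and it equals $\CC\cup\kk$.

{\rm(ii)} There is $k_0$ such that $\nn^{k_0}$ lies in the kernel of every order on $\nn$.

{\rm(iii)} Under {\rm(R)}, every order on $\nn$ is centered at some extreme ray. If all faces are regular, every order on $\nn$ is trivial.
\end{Lem}

\begin{proof}
(i) The monoid $\CC_1=\sum p_i\CC$ contains $\CC$. Let $h\in\CC_1$. If $h\in\CC$, then $p_jh\in\CC_1$. Otherwise $-h\in\CC$, so $h\in\kk$ and $p_jh=h+\sum_{i\ne j}p_i(-h)\in\CC_1$.

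(ii) Let $\pp={\rm Ann}(h)$, $h>0$, be an associated prime of $T=\nn/\kk$. The letters outside $\pp$ are those of a face $H$. An $H$-polynomial maps $h$ to a positive element, so it is not in $\pp$. By Lemma \ref{faces}(i), $\nn\subset\pp$. Hence $\nn$ acts nilpotently on $T$. The conditions $\nn^k\subset\kk$ are open and cover the compact space of orders, which gives $k_0$.

(iii) Since $T_\pp\ne0$, the face $H$ is not regular, by Lemma \ref{faces}(ii). Under (R) it is a ray. Suppose that $0<h\le h'$ give different rays $\rho,\rho'$. Then $0<z_\rho h\le z_\rho h'=0$, which is absurd. So all associated primes give the same ray.
\end{proof}

An order centered at $\rho$ extends to $\nn_\rho$, and it has two properties that we use constantly.
\begin{itemize}
\item[(O1)] If $b\in B_\rho$ and $x_\rho(b)>0$, then $bh$ has the same sign as $h$. If $x_\rho(b)=0$, then $M|bh|\le|h|$ for all $M$.
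\item[(O2)] Elements of $\nn_\rho$ of sufficiently large depth lie in the kernel.
\end{itemize}
For (O1), clear denominators and add to $b$ a large multiple of $(1-P_\rho)^k$, which acts as zero for large $k$. The result $b_1$ is positive on $X$, so $Mb_1-1\in B^+$ for large $M$. This gives the first statement, and the second follows by applying it to $1\pm Mb$. For (O2), elements of $B_\rho$ of large depth lie in a high power of $\mm_\rho B_\rho$ by (D3), and the Artin--Rees lemma applies.

\section{\bf Lipschitz equivalence and the main theorems}

Suppose for the moment that $V=V'$ and $R=R'$. A monomial lies in $C$ exactly when it is at most $1$ on $V$, as one sees from the characters $e^{-\ell}\in V$ with $\ell$ positive on all letters. So $C=C'$, and we take $z_\rho\in S\cap S'$. Put
$$
\Lambda_\rho=\{\gamma\in\Gamma\cap{\rm span}\,\rho:\ \bar\gamma\in R_\rho\}.
$$
This is an infinite cyclic group containing $\Gamma_\rho$ and $\Gamma'_\rho$.

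\begin{Def}
A \emph{germ} at $\rho$ is an element $u=\gamma b\in D$ with $\gamma\in\Lambda_\rho$, $b\in B_\rho$ and $\bar u=1$. We call $\gamma$ a \emph{type} of $u$. The germ \emph{fits} a monomial $\delta$ if it has a type with $\delta\gamma\in\Gamma_\rho S$; then $\delta u\in B_\rho$.
\end{Def}

Every $\gamma\in\Lambda_\rho$ is a type. Products of germs are germs, and $u^N\in1+\nn_\rho$ for sufficiently divisible $N$. Given an order centered at $\rho$, we write $u\le v$ if $u^N-v^N\le0$. By (O1), this does not depend on $N$ and is compatible with products. By (O2), $u\sim v$ if $u-v$ has large depth. Using a geometric series, a germ $u$ of type $\gamma$ has, for any $k$, an approximate inverse $u^*$ of type $\gamma^{-1}$ with $uu^*\in1+\nn_\rho^k$. We always take $k$ so large that $uu^*\sim1$. If $u>1$, then $u(u^*)^N\le1$ has the same type as $u$. Hence every $\delta\in\Lambda_\rho S$ is fitted by a germ $u\le1$.

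\begin{Def}\label{conditions}
We consider the following conditions.
\begin{itemize}
\item[(A)] $V=V'$, $R=R'$, and $\Lambda_\rho S=\Lambda_\rho S'$ for every extreme ray $\rho$.
\item[(B)] For every extreme ray $\rho$ and every order on $\nn$ centered at $\rho$, there are a cut $W$ of $K'$ and germs $u_w\le1$ at $\rho$ fitting $q_w$, such that
$$\sum\nolimits_{w\in W}q_wu_w\ \ge\ 1 .$$
\item[(B$'$)] The same holds with $K$ and $K'$ interchanged.
\end{itemize}
\end{Def}

The equality $V=V'$ is a dual form of the invariance of the directional growth function found in \cite{RZ}. The equality $R=R'$ extends the ring invariant of \cite{XX13}.

\begin{theorem}\label{necessity}
If $K\simeq K'$, then {\rm(A), (B), (B$'$)} hold.
\end{theorem}

\begin{proof}
Let $\phi:K\to K'$ be bi-Lipschitz, and let $s$ be the common dimension. The set $U_w=\phi^{-1}(K'_w)$ is a union of cylinders of weight comparable to $q_w$, and the smallest cylinder $K_a$ containing it also has weight comparable to $q_w$.

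We first recall the argument of \cite{CP,XR,RRW}. Let $\mu(K_a)=p_a^s$ and $\varrho(w)=\mu(U_w)/q_w^s$. Then $\varrho$ is bounded, $\varrho(w)$ is an average of the $\varrho(wj)$, and $\varrho(wj)/\varrho(w)$ takes finitely many values. So $\varrho$ is constant on the descendants of any $w_0$ for which $\varrho(w_0)$ is close enough to the supremum. We consider only such descendants. Since $\mu(U_w)/p_a^s$ takes finitely many values, so do $p_a/q_w$ and
$$
f_w=q_w^{-1}[U_w]\in D^+,\qquad\text{and we have}\qquad f_w=\sum\nolimits_jq_jf_{wj}.
$$
For $\chi\in V$, the largest and smallest values of $\chi(f_w)$ show that $\chi(Q)=1$. By symmetry $V=V'$. Replace $w_0$ by a descendant for which the set of all $f_w$ is minimal. The maximum principle then shows that $\bar f_w=c$ is independent of $w$. Thus $\overline{[U]}=c\,\overline{[\phi U]}$ for all clopen $U\subset U_{w_0}$, and the same conclusions hold for $\phi^{-1}$. By (D4), $\bar I_{f_w}=cR'$. The left side is an $R$-module, so $R\subset R'$. By symmetry $R=R'$.

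Fix $\rho$. Call $w$ \emph{pure} if $I_{f_w}B_\rho=\gamma_wB_\rho$ for a monomial $\gamma_w$, which we choose to depend only on $f_w$. We claim that an infinite word whose letters eventually lie in $\rho$ has arbitrarily long pure prefixes $w_r$. The smallest cylinders $K_{a_r}\supset U_{w_r}$ are nested, and $\ell_\rho(p_{a_r})$ is bounded. So from some $r$ on, $a_r$ grows only by letters in $\rho$. For $r'$ much larger than $r$ we have $K_{a_{r'}}\subset U_{w_r}\subset K_{a_r}$, so $w_r$ is pure.

For pure $w$ write $f_w=\gamma_wb_w$ with $b_w\in B_\rho$. Then $\bar\gamma_wR_\rho=cR_\rho$. Hence $\bar b_w$ and all quotients $\bar\gamma_w/\bar\gamma_{w'}$ are units of $R_\rho$. By (\ref{limit}), every functional exposing $\rho$ vanishes on $\gamma_w/\gamma_{w'}$, so $\gamma_w/\gamma_{w'}\in\Lambda_\rho$. Choose $f^*\in\gamma_{w'}^{-1}B_\rho$ with $\bar f^*=1/c$. Then $f_wf^*$ is a germ for every pure $w$. If $v$ and $vw$ are pure, then $q_wf_{vw}$ is a summand of $f_v$, so
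\begin{equation}\label{fit}
q_w\gamma_{vw}/\gamma_v\in\Gamma_\rho S .
\end{equation}
Taking for $w$ the letter $j$ followed by letters in $\rho$, we get $q_j\in\Lambda_\rho S$. By symmetry (A) holds.

Given an order centered at $\rho$, choose a pure $v$ with $f_vf^*$ maximal, and put $g=f^*(f_vf^*)^*$. Let $W$ consist of the minimal nonempty words $w$ such that $vw$ is pure or $\ell_\rho(q_w)\ge k$. By the claim and K\"onig's lemma, $W$ is a cut. Moreover
$$\sum\nolimits_{w\in W}q_wf_{vw}g=f_vg\sim1 .$$
If $vw$ is pure, then $u_w=f_{vw}g$ is a germ $\le1$, and it fits $q_w$ by (\ref{fit}). The remaining terms lie in $B_\rho$ and have depth at least $k-O(1)$. Replace each of them by $q_wu_w$, where $u_w\le1$ is any germ fitting $q_w$. For large $k$ this changes the sum by an element of the kernel, by (O2). This proves (B), and (B$'$) is symmetric.
\end{proof}

For the converse we use a finite certificate of equivalence, a variant of the graph-directed structures of \cite{RRX,Xi}.

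\begin{Def}
A \emph{scheme} consists of a finite set $\mathcal B\subset D^+_{t_0}\setminus\{0\}$ containing $1$, rational numbers $0<t_0,\kappa\le1/2$, and, for each $f\in\mathcal B$, two expressions of $(f,1)\in D\times D'$ as a sum of pairs $(\delta f',\delta)$ with $\delta\in\Gamma$, $f'\in\mathcal B$:
\begin{itemize}
\item[(i)] in the first, $\kappa\le\delta\le1/2$ for all terms;
\item[(ii)] the terms of the second can be sorted into groups whose first coordinates add up to the individual monomials of the normal form of $f$ at level $t=\kappa t_0$, and also into groups whose second coordinates add up to those of $1\in D'$ at level $t$.
\end{itemize}
\end{Def}

\begin{Prop}\label{scheme}
If a scheme exists, then $K\simeq K'$.
\end{Prop}

\begin{proof}
Fix a small $\tau$. Applying (i) repeatedly, we may assume that $\kappa\tau<\delta\le\tau$ in (ii). A \emph{piece} of size $\delta$ and shape $f$ is a pair of clopen subsets of $K$ and $K'$, divided into cylinders whose weights are $\delta$ times the monomials of the normal forms of $f$ and $1$ at level $t$. Thus $(K,K')$ is a piece of size $1$ and shape $1$.

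In (ii) we have $\delta f'\in D^+_{\tau t}$ and $\delta\in D'^+_{\tau t}$. Hence the groups are realized by partitioning the cylinders of a piece at relative level $\tau t$. Subdividing further to the relative levels $\delta t\le\tau t$, we partition every piece into pieces whose sizes are smaller by factors in $(\kappa\tau,\tau]$. On both sides, each of them lies in a single cylinder of its parent. Therefore, in $K$ as in $K'$, the diameter of a piece is at most a constant times its size, and its distance from its complement is at least a constant times its size. The nested pieces define a bi-Lipschitz bijection.
\end{proof}

\begin{theorem}\label{sufficiency}
If $K$ satisfies {\rm(R)} and {\rm(A), (B), (B$'$)} hold, then a scheme exists.
\end{theorem}

The proof occupies Section 4. Theorem \ref{main1} follows from Theorems \ref{necessity} and \ref{sufficiency} and Proposition \ref{scheme}.

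\begin{Cor}\label{allregular}
If all faces of $C$ are regular, for example if $1-P$ is irreducible in $\Q[\Gamma_C]$, then $K\simeq K'$ if and only if {\rm(A)} holds.
\end{Cor}

\begin{proof}
All orders on $\nn$ are trivial by Lemma \ref{orders}(iii). Section 4 then uses (B) and (B$'$) only for trivial orders, and for these they follow from (A).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}.}\quad By Theorem \ref{main1} the answer depends only on the exponent vectors, so we may assume the ratios rational. Equivalence is then detected by searching for a scheme. We use freely that ideal and subring membership, intersections and saturations are computable in finitely generated rings \cite{AL}. Together with Tarski's procedure and integer programming, this decides (A). It remains to show that, when (A) holds, a failure of (B) has a finite certificate that can be verified. The same then applies to (B$'$), as (R) will not be used.

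Fix an order centered at $\rho$, and write $z=z_\rho$. The ordered group $T=\nn_\rho/\kk$ has finite rank, because $B/\mm_\rho$ does. So it has a finite chain of convex submodules $T=T_0\supset\dots\supset T_r=0$, with monotone homomorphisms $\lambda_i:T_{i-1}\to\R$ of kernel $T_i$. The image of $\lambda_i$ is cyclic if it has rank one and $x_\rho(z)=1$, and is dense otherwise. We describe the order by discrete data and by a real tuple. The discrete data are generators of the $T_i$, a depth $k$ as in (O2), and rational bases of the quotients $T_{i-1}/T_i$. The real tuple consists of the values of each $\lambda_i$ on its basis, which must be linearly independent over $\Q$. A letter $p$ acts monotonically exactly when, for each $i$, either $pT_{i-1}=0$, or $pT_{i-1}\subset T_{j-1}$ and $\lambda_j\circ p=\beta\lambda_i$ for some $j$ and some $\beta>0$. These are polynomial conditions on the tuple.

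For $\delta\in\Gamma'_\rho S'$ choose $a_\delta=\delta u$, with $u$ a germ fitting $\delta$, such that $a_1=1$ and $a_{z\delta}=za_\delta$. Put $c_\delta=\sum_ja_{\delta q_j}-a_\delta\in T$ and
$$
\Theta_\delta=\{\delta u-a_\delta:\ u\le1\text{ fits }\delta\}\subset T .
$$
Consider the families of down-sets $Y_\delta\subset T$ with $Y_{z\delta}=zY_\delta$, with $Y_\delta=\{h\le0\}$ when $\ell_\rho(\delta)\ge k$, and with
\begin{equation}\label{bellman}
Y_\delta\supset\Theta_\delta,\qquad Y_\delta\supset c_\delta+\sum\nolimits_jY_{\delta q_j}.
\end{equation}
Modulo $z$ these are finitely many conditions. In the least such family, $Y_\delta$ is generated by the elements $\sum_{w\in W}\delta q_wu_w-a_\delta$, where $W$ is a cut or the empty word and $u_w\le1$ fits $\delta q_w$. Hence (B) fails for the order if and only if some such family has $0\notin c_1+\sum_jY_{q_j}$.

Descending the chain, one sees that every nonempty down-set has one of the forms
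\begin{align*}
[a,i]&=\{h:\ h\le a+g\text{ for some }g\in T_i\},\\
(a,i,t)&=\{h:\ h\le a+g\text{ for some }g\in T_{i-1}\text{ with }\lambda_i(g)<t\},
\end{align*}
where $a\in T$, and in the second form $t\in\R$ and $\lambda_i$ has dense image. In a sum of two such sets the base points add. The sum has the form and index of the coarser summand, and the parameters $t$ add if both summands have the second form with the same index. Let $b$ be a monotone operator. The image of $[a,i]$ generates $[ba,j]$, where $T_j$ is the convex hull of $bT_i$. The image of $(a,i,t)$ generates $(ba,j,\beta t)$ if $\lambda_j\circ b=\beta\lambda_i$ with $\beta>0$, and $[ba,r]$ if $bT_{i-1}=0$. Inclusions between these sets are decided by comparing finitely many values of the $\lambda_i$ with the parameters.

The sets $\Theta_\delta$ fit into this calculus. Choose a germ $u_\gamma$ for each of the finitely many types modulo $z$. Up to the kernel, the germs of that type are the $u_\gamma(1+h)$ with $h\in T$. Such a germ is $\le1$ exactly when $h\le c$, where $c=(u_\gamma^N)^{-1/N}-1\in T\otimes\Q$ is given by a terminating binomial series. If $c\in T$, this set is $[c,r]$. Otherwise $c=a+g$ with $a\in T$ and $g\in T_{i-1}\otimes\Q$, $g\notin T_{i-1}+T_i\otimes\Q$. In the dense case the set is $(a,i,\lambda_i(g))$. In the cyclic case it is $[a,i]$, once $a$ is chosen so that $\lambda_i(g)$ lies between $0$ and the positive generator. Thus $\Theta_\delta$ is a finite union of translates of images of such sets under the monotone operators $\delta u_\gamma$.

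So a failure of (B) is witnessed by finitely many discrete data and a real tuple, subject to finitely many polynomial sign conditions and to linear independence. Let $\mathbb F\subset\R$ be the real closure of the field generated by the numbers $e^{\sqrt p}$, $p$ prime. These are algebraically independent, so signs and linear independence over $\Q$ are decidable in $\mathbb F$. By perturbing a transcendence basis, any real tuple is approximated by tuples in $\mathbb F$ with exactly the same algebraic relations. Hence the witness can be taken in $\mathbb F$, and is found by enumeration. We run the two searches in parallel. By Theorems \ref{necessity} and \ref{sufficiency}, exactly one of them stops. \hfill$\Box$

\section{\bf Invariant sets and the proof of sufficiency}

Throughout this section $K$ satisfies (R), and (A), (B), (B$'$) hold. We start with a one-state version of the determinacy of bounding games \cite{JLS}, extended by compactness to arbitrary abelian groups.

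\begin{Lem}\label{game}
Let $\mathcal M$ be a family of finite subsets of an abelian group, such that every total cone contains a member of $\mathcal M$. Then there is a finite set $Z\ni0$ such that each $g\in Z$ satisfies $g+E\subset Z$ for some $E\in\mathcal M$.
\end{Lem}

\begin{proof}
By compactness we may assume that $\mathcal M$ is finite. Let $\Omega$ be the union of its members. For each subset of $\Omega$ that admits a nontrivial relation $\sum n_vv=0$ with integers $n_v\ge0$, choose one, and let $N\ge1$ bound all chosen coefficients. Put $Z=\{\sum_{v\in\Omega}n_vv:0\le n_v\le N\}$.

Write $g\in Z$ in this form with $\sum n_v$ minimal. Then $\Omega_1=\{v:n_v=N\}$ admits no such relation. So some real homomorphism is positive on $\Omega_1$, and the total cone where it is nonpositive contains a set $E\in\mathcal M$. As $E$ misses $\Omega_1$, we have $g+E\subset Z$.
\end{proof}

Next we glue germs at different rays. The following lemma does not use (R), so it also holds for $K'$.

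\begin{Lem}\label{glue}
Let $u_\rho=\gamma_\rho b_\rho$ be a germ at each extreme ray $\rho$, and let $k$ be given. For all large $N$ there are $\beta_\rho\in B$, positive on $X$, such that $u=\sum z_\rho^N\gamma_\rho\beta_\rho$ has $\bar u=1$, and $u-u_\rho$ has depth at least $k$ at $\rho$ for every $\rho$.
\end{Lem}

\begin{proof}
Choose $N_0$ with $z_\rho^{N_0}b_\rho\in B$ and $\bar z_\rho^{N_0}\bar\gamma_\rho=\bar d_\rho$ for some $d_\rho\in B$. Put $e_\rho=z_\rho^{N-N_0}d_\rho$. Take $1=\sum z_\rho^{N+N_0}\psi_\rho$ as in (\ref{unity}), and set
$$
\beta_\rho=z_\rho^{N_0}\psi_\rho b_\rho+\sum\nolimits_{\sigma\ne\rho}e_\sigma(z_\sigma^M-z_\rho^M).
$$
The second terms cancel in $\bar u$, so $\bar u=1$. On $X$ the first term is at least $z_\rho^{M_0}$ for some $M_0$. We have $z_\rho<1$ on $X$ except possibly at $x_\rho$, where the $e_\sigma$ vanish. So $z_\rho^{M-M_0}\sum_{\sigma\ne\rho}e_\sigma<1$ on $X$ for large $M$. Then $\beta_\rho>0$ wherever $z_\rho>0$. Elsewhere some $z_\sigma>0$, and again $\beta_\rho>0$.

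Finally, each term of $u-u_\rho$ is a product of $z_\sigma^{N-N_0}$ for some $\sigma\ne\rho$, an element of $B$, and an element of a fixed finite set. So its depth tends to infinity with $N$.
\end{proof}

A \emph{state} is an element of $D^+$ that is a germ at every extreme ray. The states form a multiplicative monoid $\mathcal U$ containing $1+\nn$. Put $\hat S=\bigcap_\rho\Lambda_\rho S$. By (A) it contains $S$ and $S'$.

\begin{Lem}\label{states}
{\rm(i)} If $\gamma\in\Lambda_\rho$, then $z_\rho^N\gamma\in\hat S$ for large $N$.

{\rm(ii)} If a germ $u_\rho$ fits $\delta\in\hat S$, there are states $u$ with $\delta u\in B^+$ and $u-u_\rho$ of arbitrarily large depth at $\rho$.

{\rm(iii)} For each state $u$ there is a state $u^*$ with $uu^*\in1+\nn$, and some power of $u$ lies in $1+\nn$.
\end{Lem}

\begin{proof}
We first claim that if $\gamma_\rho\in\Lambda_\rho$ and $\gamma_\sigma\in\Lambda_\sigma$, $\rho\ne\sigma$, lie in the same coset of $\Gamma_C$, then
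\begin{equation}\label{compatible}
z_\sigma^N\gamma_\sigma\in\gamma_\rho\Gamma_\rho S\qquad\text{for large }N .
\end{equation}
Let $H$ be the smallest face containing $\rho$ and $\sigma$. It is regular by (R). For large $L$, the monomial $\eta=(z_\rho z_\sigma)^L\gamma_\sigma/\gamma_\rho$ lies in $H\cap\Gamma_C$, and $\bar\eta=\bar b$ for some $b\in\Z[S]$. So $\pi$ divides $\eta-b$, and $\pi_H$ divides $\eta-b|_H$. Decompose this relation along the cosets of $\Gamma_H$. If $\eta\notin\Gamma_H$, then $\pi_H$ divides the monomial $\eta$, which is impossible. Thus $\eta\in\Gamma_H$. Since $z_\rho z_\sigma$ is interior to $H$, (\ref{compatible}) follows.

By (A), each $\Lambda_\rho$ meets every coset of $\Gamma_C$ in $\Gamma$, so (\ref{compatible}) gives (i). It also shows that if the types in Lemma \ref{glue} lie in one coset, then $u\in\gamma_\rho B_\rho$ for every $\rho$, so $u$ is a state. For (ii), glue $u_\rho$ with germs fitting $\delta$ at the other rays. For (iii), the types $\gamma_\rho$ of $u$ lie in one coset, because $D$ is graded by $\Gamma/\Gamma_C$. Glue germs of types $\gamma_\rho^{-1}$, and use $B=\bigcap B_\rho$.
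\end{proof}

Let $k_0$ be as in Lemma \ref{orders}, and put $\sft=\nn^{k_0+1}$. For $a,a'\in D^+$ write $a\equiv a'$ if $a'-a\in\sft I_a$. By Lemma \ref{polya}, each of $a,a'$ is then a summand of twice the other, so $I_a=I_{a'}$. Thus $\equiv$ is an equivalence relation, compatible with sums and products. Moreover, if $a\equiv a'$ and $a=a_1+a_2$, then $a'=a_1'+a_2'$ with $a_l'\equiv a_l$. By Lemma \ref{states}(iii), $\mathcal G=\mathcal U/{\equiv}$ is a group. From now on $u^*$ denotes an inverse of the state $u$ in $\mathcal G$.

\begin{Def}
Let $E\subset\mathcal U$. An \emph{$E$-filling} of $y\in D'^+$ is an element $a\in D^+$ such that
$$
y=\sum\delta_l\ \text{ in }D',\qquad a\equiv\sum\delta_lu_l\qquad(\delta_l\in\Gamma,\ u_l\in E).
$$
A finite set $E$ is a \emph{move} if
\begin{itemize}
\item[(M1)] there are $E$-fillings $a_j$ of the $q_j$ with $\sum a_j\equiv1$, and
\item[(M2)] there is a decomposition $1=\sum y_i$ in $D'^+$ such that each $p_i$ is an $E$-filling of $y_i$.
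\end{itemize}
\end{Def}

\begin{Prop}\label{move1}
For every order on $\nn$, the set $\{u\in\mathcal U:u\le1\}$ contains a move.
\end{Prop}

\begin{proof}
By Lemma \ref{orders}(iii), the order is centered at some ray $\rho$. All fillings in this proof use states $\le1$. Call $y$ \emph{good} if it has a filling $a\in1+\nn$ with $a\ge1$. Multiplying the states by $a^*$, we see that $1$ is then a filling of $y$.

By (B) and Lemma \ref{states}(ii), there are a cut $W$ of $K'$ and states $u_w\le1$ with $t_w=q_wu_w\in B^+$ and $\sum t_w\ge1$. Multiplying by $(\sum t_w)^*$ and grouping the words by their first letter gives (M1). For (M2), it suffices to find a cut $W'$ of $K$ and good elements $y_w$ with $\sum_{w\in W'}p_wy_w=1$.

\smallskip
\emph{Step 1. We may assume that every filling of $1$ in $1+\nn$ is $\le1$.} Let $\kk_1\supset\kk$ be the convex subgroup generated by the elements $a-1$, where $a\ge1$ runs over the fillings of $1$ in $1+\nn$. These fillings are closed under products, so they are cofinal in $1+\kk_1$. Let $\le_1$ be the coarser order with kernel $\kk_1$. Finitely many states $\le_11$ become $\le1$ after multiplication by one element of $1+\kk_1$. Hence an element that is good for $\le_1$ is good for $\le$: multiply by that element, and then by a large filling of $1$. For the same reason, no $\le_1$-filling of $1$ in $1+\nn$ is $>_11$. We replace $\le$ by $\le_1$. In particular $\sum t_w\sim1$.

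\smallskip
\emph{Step 2. There is a ring homomorphism $\nu:B'\to B/\kk$ with $\nu(q_w)=t_w$ for $w\in W$.} Map the polynomial ring $\Z[X_w:w\in W]$ to $B$ by $\theta(X_w)=t_w$, and onto $B'$ by $\theta'(X_w)=q_w$. If $\xi$ has nonnegative coefficients, then $\theta(\xi)$ is a filling of $\theta'(\xi)$. Let $\theta'(\xi)=0$ and $h=\theta(\xi)\in\nn$. The polynomials $1\pm\xi+\xi^2$ are positive, so by P\'olya's theorem they have nonnegative coefficients modulo $1-\sum X_w$. Step 1 gives $\pm h+h^2\le0$, and (O1) gives $h\in\kk$. So $\nu$ is well defined, and each $b\in B'^+$ has a filling that represents $\nu(b)$.

Some $w\in W$ has all its letters in $\rho$. Choose $M$ such that $q_w^M$ is a power of $z_\rho$ and $u_w^M\in1+\nn$. In the filling $(\sum t_v)^M$ of $1$, replace the term $q_w^Mu_w^M$ by $q_w^M$. Step 1 shows that $u_w^M\sim1$. So, replacing $z_\rho$ by a power, we have $\nu(z_\rho)=z_\rho$, and $\nu$ extends to $B'_\rho$. It does not decrease depth.

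\smallskip
\emph{Step 3. Application of {\rm(B$'$)}.} Define an order on $\nn'$ by declaring $h\le'0$ when $\nu(h)\ge0$. It is centered at $\rho$. If $v=\gamma b$ is a germ for $K'$, then $\nu(v)=\gamma\nu(b)$ is represented by a germ for $K$, and $v\le'1$ if and only if $\nu(v)\ge1$.

By (B$'$), there are a cut $W'$ of $K$ and germs $v_w\le'1$ for $K'$, fitting $p_w$, with $\sum p_wv_w\ge'1$. Glue $v_w$ with germs fitting $p_w$ at the other rays, using Lemma \ref{glue} for $K'$ with $k$ and $N$ large. This gives
$$
y_w=\sum\nolimits_\sigma\delta_{w\sigma}\beta_{w\sigma},\qquad\delta_{w\sigma}\in\hat S,\quad p_w\delta_{w\sigma}\in S',\quad\beta_{w\sigma}\in B'\text{ positive on }X' .
$$
Here $y_w-v_w$, and the $\delta_{w\sigma}$ with $\sigma\ne\rho$, have large depth at $\rho$. By Lemma \ref{states}(ii), choose states $g_{w\sigma}\le1$ with $\delta_{w\sigma}g_{w\sigma}\in B^+$, such that $g_{w\rho}-\nu(v_w)^*$ has large depth. Then $y_w$ has a filling that represents
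$$
a_w=\sum\nolimits_\sigma\delta_{w\sigma}g_{w\sigma}\,\nu(\beta_{w\sigma}).
$$
Up to terms of large depth this equals $\nu(v_w)^*\nu(v_w)$, so $a_w\sim1$.

The element $h=1-\sum p_wy_w$ lies in $\nn'$, and $h\le'0$. Since $1$ is a summand of $2(1-h)$, refinement gives $1=\sum p_w\delta_{w\sigma}\alpha_{w\sigma}$ with $\alpha_{w\sigma}\in B'^+$. Replace $\beta_{w\sigma}$ by $\beta_{w\sigma}+h\alpha_{w\sigma}$, which is still positive on $X'$. Now $\sum p_wy_w=1$, and each $a_w$ has changed by a $B^+$-multiple of $\nu(h)\ge0$. So every $y_w$ is good.
\end{proof}

To apply Lemma \ref{game}, we must pass from orders to arbitrary total cones.

\begin{Prop}\label{move2}
Every total cone $\CC$ in $\mathcal G$ contains a move.
\end{Prop}

\begin{proof}
Let $\mathcal V=(\nn/\sft)\otimes\Q$. The logarithmic series gives a homomorphism $\log:\mathcal G\to\mathcal V$ with torsion kernel. For $h\in\mathcal V$ and sufficiently divisible $M$, the element $\exp(Mh)$ comes from $1+\nn$. A total cone contains an element as soon as it contains a positive power of it. Hence $\CC=\{u:\log u\preceq0\}$ for a total preorder $\preceq$ on the vector space $\mathcal V$.

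Let $\le$ be the order that Lemma \ref{orders}(i) attaches to $\{h\preceq0\}$, and let $\kk\subset\mathcal V$ be its kernel. By (O1), $u\le1$ if and only if $\log u\le0$. So Proposition \ref{move1} gives a move $E$ and an element $a\in\kk$, $a\succeq0$, with $\log u\preceq a$ for all $u\in E$. If $a\preceq0$ we are done. Otherwise we use the following claim.

\smallskip
\emph{Claim. For each $a\in\kk$ with $a\succ0$ there are $c_i\in1+\nn$ with $\log c_i\preceq0$ such that $c=\sum p_ic_i$ satisfies $\log c\succeq a$.}
\smallskip

Apply it to $2a$. By (M2), the element $1\equiv\sum p_ic_ic^*$ is a filling of $\sum y_i=1$ by the states $uc_ic^*$, $u\in E$, whose logarithms are $\preceq-a$. Multiplying the fillings in (M1) and (M2) by this one, we obtain a move in $\CC$.

To prove the claim, let $j$ be the largest integer such that $J=\kk^j$ is cofinal in $\kk$ for $\preceq$. Enlarging $a$, we may assume that $a\in J$ and that $a$ exceeds every element of $\kk^{j+1}$. Below, $M$ and $M'$ are large and sufficiently divisible.

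Suppose first that $a=\sum p_ih_i$ with $h_i\preceq0$, where either all $h_i\in J$ or $j=1$. Such an expression always exists if $j=1$, and then all $p_ih_i\in\kk$. Put $c_i=\exp(Mh_i)$ if $h_i\in J$. Otherwise $h_i<0$, and we put $c_i=1+Mh_i$, so that $\log c_i<0$. In both cases $\log c_i\preceq0$. Moreover $\log c\in Ma+\kk^{j+1}$, so $\log c\succeq a$.

In the remaining case $j\ge2$, and the order on $J$ attached to $\{h\in J:h\preceq0\}$ is nontrivial. Let $g\succ0$ be the largest of finitely many module generators of $J$. Every element of $J$, and hence of $\kk$, is $\preceq$ a multiple of $g$. So there is a $\preceq$-monotone linear functional $\lambda:\kk\to\R$ with $\lambda(g)=1$. On $J$ the functionals $h\mapsto\lambda(p_ih)$ are monotone too, so they are multiples of $\lambda$. Thus $\lambda(bh)=x(b)\lambda(h)$ for $h\in J$ and some $x\in X$. In particular $\lambda(\kk J)=0$.

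Let $H$ be the face of $x$, and choose $h_1\in\kk$, $h_2\in\kk^{j-1}$ with $\lambda(h_1h_2)\ne0$. Then $\lambda(\mu_Hh_1h_2)\ne0$. By Lemma \ref{faces}(i), we get $\lambda(p_ih)>0$ for some $h\in\kk^{j-1}$ and some $i$ with $x(p_i)=0$. Put $c_i=1+Mh-M'g$, and let the other $c_l$ be $1$. Since $h^2\in J$,
$$
\lambda(\log c_i)=\lambda(\log(1+Mh))-M',\qquad\lambda(\log c)=M\lambda(p_ih).
$$
Choosing first $M$ and then $M'$ proves the claim.
\end{proof}

By Lemma \ref{game}, there is a finite set $Z\subset\mathcal U$ containing $1$, such that for each $u\in Z$ some move $E$ has $uE\subset Z$ in $\mathcal G$. Let $\mathbb A$ be the additive monoid of pairs $(a,y)$ in which $a$ is a $Z$-filling of $y$. Call a submonoid of $D^+\times D'^+$ \emph{refinable} if every decomposition of either coordinate of one of its elements comes from a decomposition of that element.

\begin{Lem}\label{refinable}
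$\mathbb A$ is refinable.
\end{Lem}

\begin{proof}
Let $(a,y)\in\mathbb A$. Applying the moves term by term, we obtain pairs $(a_j,q_jy)\in\mathbb A$ with $\sum a_j=a$, and pairs $(p_ia,y_i)\in\mathbb A$ with $\sum y_i=y$. By iteration, the same holds with the words of any cut in place of the letters.

By (D1) it suffices to refine the pairs $(u,1)$ with $u\in Z$. A decomposition of $1\in D'^+$ comes from a partition of a cut, so it lifts. If $u=a_1+a_2$, then $1=r_1+r_2$ with $r_l\equiv a_lu^*$. This decomposition comes from a partition of a cut of $K$, and $r_lu\equiv a_l$. So it lifts as well.
\end{proof}

It remains to remove the errors hidden in the relation $\equiv$.

\medskip
\noindent{\bf Proof of Theorem \ref{sufficiency}.}\quad Let $\mathcal F$ consist of $0$ and of $\pm$ a finite set of generators of $\nn^{k_0}$. For any total cone $\CC\subset\nn$ we have $\mathcal F\subset\sum p_i\CC$, by Lemma \ref{orders}. So Lemma \ref{game} gives a finite set $\mathcal H\subset\nn$ containing $0$ with
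\begin{equation}\label{absorb}
\mathcal H+\mathcal F\subset\sum\nolimits_ip_i\mathcal H .
\end{equation}
For $a\in D^+$ put
$$
\LL(a)=\Big\{\sum\nolimits_{h\in\mathcal H}a_h(1+h):\ a_h\in D^+,\ \sum a_h=a\Big\}\subset D^+ .
$$
Let $\LL_t(a)$ be the finite subset in which all $a_h\in D_t^+$. We need three properties.
\begin{itemize}
\item[(L1)] $\LL(a_1+a_2)=\LL(a_1)+\LL(a_2)$. The same holds for $\LL_t$ if $a_1,a_2\in D_t^+$.
\item[(L2)] $\LL(a)+\nn^{k_0}I_a=\LL(a)$, and $\LL(a')=\LL(a)$ if $a'-a\in\nn^{k_0}I_a$.
\item[(L3)] If $f_1+f_2\in\LL(a)$ with $f_l\in D^+$, then $f_l\in\LL(a_l)$ for some $a_1,a_2$ with $a_1+a_2\equiv a$.
\end{itemize}
Property (L1) is (D1). The group $\nn^{k_0}I_a$ is generated by the elements $be$, where $e\in\mathcal F$ and $b$ is a summand of $a$. Distribute $b$ among the $a_h$ and apply (\ref{absorb}); this gives the first part of (L2). For the second part, distribute $a'-a$ among the $a_h$, using Lemma \ref{polya}, and apply the first part. For (L3), refine to get $a_h(1+h)=f_{h1}+f_{h2}$, put $a_l=\sum_hf_{hl}(1+h)^*$, and use (L2). By these properties and Lemma \ref{refinable}, the monoid
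$$
\mathbb A^*=\{(f,y):\ f\in\LL(a)\text{ for some }(a,y)\in\mathbb A\}
$$
is refinable. It is generated by the pairs $(\delta f,\delta)$ with $f\in\LL(u)$, $u\in Z$. We show that finitely many $f$ suffice.

By (L2), there is $0<\theta<1$ with $1+h\in\LL_{\theta/p_*}(1+e)$ for all $h\in\mathcal H$ and $e\in\mathcal F$. Refining $(u,1)$ along a cut with small weights, fix for each $u\in Z$ a relation
$$
u\equiv u'=\sum\delta_lu_l,\qquad\sum\delta_l=1\text{ in }D',\qquad u_l\in Z,\quad\delta_l\le\theta/2 .
$$
Then $u'-u=\sum_{e\in\mathcal F}c_ee$ with $c_e\in\nn I_u$. By Lemma \ref{polya}, $u\pm|\mathcal F|c_e\in D^+$. Choose a rational $t_0\le1/2$ such that all these elements, and all $u$ and $\delta_lu_l$, lie in $D^+_{t_0}$.

Let $t\le t_0$, and let $u=\sum\gamma$ be the normal form at level $t$, with monomials repeated according to multiplicity. The coefficients of the normal form of $c_e$ are in absolute value at most $1/|\mathcal F|$ times those of $u$. Hence $u'=\sum\gamma(1+e_\gamma)$ with $e_\gamma\in\mathcal F$. Any $f\in\LL_t(u)$ has the form $\sum\gamma(1+h_\gamma)$ with $h_\gamma\in\mathcal H$. As $\gamma>tp_*$, it follows that $f\in\LL_{\theta t}(u')$. By (L1),
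$$
(f,1)=\sum(\delta_lf_l,\delta_l),\qquad f_l\in\LL_{\theta t/\delta_l}(u_l)\subset\LL_{2t}(u_l).
$$
Repeating this, we find that $\mathbb A^*$ is generated by the pairs $(\delta f,\delta)$ with $f$ in the finite set $\mathcal B=\bigcup_{u\in Z}\LL_{t_0}(u)$, which contains $1$.

Now decrease $t_0$ so that $\mathcal B\subset D^+_{t_0}$. Refining $(f,1)$ along a cut of $K'$ with small weights gives the first expression in the definition of a scheme, and determines $\kappa$. Refining along the two normal forms at level $\kappa t_0$, one after the other, gives the second. \hfill$\Box$

\section{\bf Examples}

\begin{Exa}\rm
In rank one the only face is $C$, and it is regular. The set $V$ is the single character $\gamma\mapsto\gamma^s$, and $\Lambda_\rho S=\Gamma=\Lambda_\rho S'$ once $R=R'$. So Corollary \ref{allregular} says that two sets with commensurable ratios are equivalent exactly when they have the same dimension $s$ and $\Z[p_1^s,\dots,p_m^s]=\Z[q_1^s,\dots,q_n^s]$. This is the theorem of Xi and Xiong \cite{XX13,XX21}.
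\end{Exa}

The next two examples have rank three and cannot be told apart by (A). Let $\xi,\eta,\zeta$ be small multiplicatively independent numbers, and put
\begin{gather*}
\pi=(1-\xi)(1+\xi^2)-(2+\xi+\xi^2)\eta-\zeta,\\
P=1-(1+\xi)\pi=\xi^4+(2+3\xi+2\xi^2+\xi^3)\eta+(1+\xi)\zeta .
\end{gather*}
This defines a set $K$ with eleven branches. The extreme rays are those of $\xi,\eta,\zeta$. On each larger face the letters generate the whole lattice, so (R) holds. The ray $\rho$ of $\xi$ is not regular, since $\pi_\rho=1-\xi^4$. The polynomials
$$
Q_1=P-\eta\pi,\qquad Q_2=P-\eta+\eta Q_1
$$
have nonnegative coefficients and define sets $K_1$ and $K_2$. We have
$$
1-Q_1=(1+\xi+\eta)\pi,\qquad1-Q_2=\big((1+\xi)(1+\eta)+\eta^2\big)\pi .
$$
The three sets have the same $V$ and the same monoid $S$, so (A) holds for each pair.

\begin{Exa}
$K\not\simeq K_1$.
\end{Exa}

\begin{proof}
The points $(1,0,0)$ and $(i,0,0)$ lie on $\pi=0$, and every element of $B_\rho$ takes the same value at both. Hence $\Lambda_\rho$ is generated by $\xi^4$, and the germs at $\rho$ are the elements of $1+\nn_\rho$.

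For $h\in\nn_\rho$, let $\lambda(h)$ be the coefficient of $\eta$ in $h(-1,\eta,0)$. This is well defined because $1+\xi$ divides $1-P$, and $\lambda(bh)=x_\rho(b)\lambda(h)$ for $b\in B_\rho$. So $\lambda$ defines an order centered at $\rho$, and $\lambda(Q_1-1)=-4$. A cut $W$ of $K_1$ contains exactly one word $v$ in the letter $\xi^4$. For germs $u_w\le1$,
$$
\lambda\Big(\sum q_wu_w-1\Big)=\lambda(u_v-1)-4|v|<0 .
$$
So (B) fails.
\end{proof}

\begin{Exa}
$K\simeq K_2$.
\end{Exa}

\begin{proof}
Let $h=\eta\pi\in\Z[S]$. In $D$ we have $(\eta+\xi\eta)h=0$. Both summands have the sign of $h$, so $Q_2-1=-\eta h$ lies in the kernel of every order. Thus (B) holds with the cut of single letters and all $u_j=1$.

In the ring of $K_2$ we have $(\eta+\xi\eta+\eta^2+\xi\eta^2+\eta^3)h=0$. So $\eta h$ again lies in every kernel. Since $(1+\eta)(1-P)=-\eta h$ there, so does $1-P$, and (B$'$) holds.
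\end{proof}

Thus $K_1$ is not equivalent to $K$, although subdividing one branch of $K$ by the rule of $K_1$, at every scale, does not change the Lipschitz class.

\section{\bf Remarks and open questions}

Condition (R) was used twice. In Lemma \ref{orders}(iii) it confines every order to a ray, and so makes its rank finite. In Lemma \ref{states} it allows germs at different rays to be glued into an invertible state. Both arguments break down on a non-regular face of higher dimension. Such faces do occur, for instance for $P=(\xi+\eta)^2+(\xi+\eta)\zeta+\zeta$. The theorems still apply whenever the other set satisfies (R).

\medskip
\noindent{\bf Q1.} Is Lipschitz equivalence decidable when both sets violate (R)? The first open case has rank three. Theorem \ref{necessity} remains valid there, but we expect further obstructions, centered at the larger faces.

\medskip
The algorithm of Theorem \ref{main2} runs two searches and comes with no bound on its running time.

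\medskip
\noindent{\bf Q2.} How large can the smallest scheme, or the best bi-Lipschitz constant, be in terms of $P$ and $Q$?

\medskip
The scalar equation $P=1$ plays here the role that the eigenvalue equation of the incidence matrix plays in \cite{LL}. Our proof uses the commutativity of the weights throughout.

\medskip
\noindent{\bf Q3.} For which simple augmented trees with unequal contraction ratios is there a criterion of the same kind?

\end{document}
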